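# The twisted tensor product and the little squares actions on long knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spaces of long knots carry two actions of the little squares operad. One is geometric and is due to Budney. The other, due to Sinha, comes from the McClure–Smith solution of Deligne's conjecture. Sinha conjectured that they agree. A third structure comes from the theorem of Dwyer–Hess and Turchin, which presents the totalization of a reduced multiplicative operad as a double loop space.

In this paper we prove that all three structures agree. We also prove that the totalization of a multiplicative operad has only one natural $E_2$-structure, up to a reflection of the plane. We use a relative composition product which resembles Shoikhet's twisted tensor product, taken before totalization. Its monoids are multiplicative operads, and on constant objects it is the cartesian product.

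## 1. Introduction

### 1.1.

Shoikhet [Sh1], [Sh2] studied a *twisted tensor product* $C\widetilde\otimes D$ of small dg categories. It is characterised by the adjunction
$$\mathrm{Fun}(C\widetilde\otimes D,E)\cong \mathrm{Fun}(C,\mathrm{Coh}(D,E)),\tag{1.1}$$
where the morphisms of $\mathrm{Coh}(D,E)$ are Hochschild cochains. There is also a projection $p\colon C\widetilde\otimes D\to C\otimes D$, which is a quasi-equivalence on cofibrant objects.

In [Sh2] these two facts produce an $E_2$-structure on Hochschild cochains. By the first, $\mathrm{Coh}(D,D)$ is a monoid for $\widetilde\otimes$. By the second, the 2-operad governing such monoids is contractible.

In spaces, a relative composition product has two similar properties, and we also call it the twisted tensor product. We turn a monoid for the ordinary product into a monoid for the twisted one, and map it to a Hochschild object by the adjunction. This lets us recognise the Deligne structure in geometric examples.

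### 1.2.

A *multiplicative operad* is a non-symmetric topological operad $O$ with a morphism $\mathrm{Ass}\to O$. Its components form a cosimplicial space, and we write $\mathrm{Tot}\,O$ for the homotopy limit. McClure and Smith [MS1], [MS2] made $\mathrm{Tot}\,O$ an $E_2$-space. Two other $E_2$-structures were later found on spaces of this form.

The first is geometric. Let $EC_n$ be the space of smooth self-embeddings of $\mathbb R\times D^{n-1}$ supported in $[-1,1]\times D^{n-1}$. It is a model for framed long knots in $\mathbb R^n$, and Budney [Bu1] defined an action of the little squares on it. The same formulas apply to a model $\overline{EC}_n$ for long knots modulo immersions, see Section 4.1.

For $n\ge4$, Sinha [Si2] identified the latter space with $\mathrm{Tot}\,K_n$, where $K_n$ is the Kontsevich operad. Salvatore [Sa] identified $EC_n$ with $\mathrm{Tot}\,fK_n$, where $fK_n=K_n\rtimes SO(n)$. Sinha conjectured that the resulting McClure–Smith action is compatible with Budney's.

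The second structure comes from the equivalence of spaces $\mathrm{Tot}\,O\simeq\Omega^2\mathrm{Map}(\mathrm{Ass},O)$, proved by Dwyer and Hess [DH] and by Turchin [Tu] when $O(0)$ and $O(1)$ are contractible. Here $\mathrm{Map}$ is the derived mapping space of operads. This raises the question whether $\mathrm{Map}(\mathrm{Ass},O)$ deloops the McClure–Smith structure.

### 1.3.

Our main results settle both questions.

**Theorem 1.1.** *For $n\ge3$ there are morphisms of $E_2$-spaces*
$$EC_n\to\mathrm{Tot}\,fK_n,\qquad \overline{EC}_n\to \mathrm{Tot}\,K_n,$$
*with Budney's action on the sources and the McClure–Smith action on the targets. As maps of spaces, they are equivalent to the evaluation maps to the limits of the Goodwillie–Weiss towers. They are equivalences for $n\ge4$.*

**Theorem 1.2.** *Let $O$ be a multiplicative operad with $O(0)$ and $O(1)$ weakly contractible. Then $\mathrm{Tot}\,O$, with the McClure–Smith action, is equivalent to $\Omega^2\mathrm{Map}(\mathrm{Ass},O)$ as an $E_2$-space.*

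For $n\ge4$ we thus have equivalences of $E_2$-spaces
$$\overline{EC}_n\simeq\mathrm{Tot}\,K_n\simeq\Omega^2\mathrm{Map}(\mathrm{Ass},K_n).$$
The real homology of the middle term was computed as a Gerstenhaber algebra in [So]. That computation therefore also gives Budney's bracket, which pulls one knot through another.

### 1.4.

The proofs rest on two general statements. Let $\mathbf{MOp}$ be the $\infty$-category of multiplicative operads, and $\mathcal S$ that of spaces.

**Theorem 1.3.** *The space of lifts of $\mathrm{Tot}\colon\mathbf{MOp}\to\mathcal S$ to $E_2$-spaces is a torsor under the orthogonal group $\mathrm O(2)$. In particular, every lift is equivalent to that of McClure–Smith or to its mirror image.*

Call a monoid in algebras over the little intervals a *Dunn monoid*. Such a monoid $B$ is an $E_2$-space, and Budney's actions are of this kind. The twisted tensor product turns $B$ into an object $c(B)$ of $\mathbf{MOp}$.

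**Theorem 1.4.** *The McClure–Smith functor from $\mathbf{MOp}$ to $E_2$-spaces has a fully faithful left adjoint. It takes a Dunn monoid $B$ to $c(B)$, so that*
$$\mathrm{Map}_{E_2}(B,\mathrm{Tot}\,O)\simeq\mathrm{Map}_{\mathbf{MOp}}(c(B),O).$$

There are two homotopy classes of identifications of the McClure–Smith operad with $E_2$, corresponding to the two orientations of the plane. We fix one in Section 3.2.

### 1.5.

The closest earlier results known to us are the following.

- Budney, Conant, Koytcheff and Sinha [BCKS] proved that the evaluation maps respect the multiplication, that is, the $E_1$-structure.
- Salvatore and Turchin [ST] compared Budney's action with the delooping given by smoothing theory.
- Batanin and De Leger [BD] gave another proof of the Dwyer–Hess–Turchin equivalence of spaces, and Boavida de Brito and Weiss [BW] extended the knot case to higher dimensions.

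We construct our own equivalences, and do not assert that the particular zigzags of [Si2], [DH] and [Tu] are zigzags of $E_2$-maps. The proof of Theorem 1.2 does not use the earlier delooping theorems.

Several ingredients are borrowed. Relative composition products are classical [Fr], and bimodules over $\mathrm{Ass}$ are central in [DH] and [Tu]. The strict natural operations on Hochschild cochains were described in [BBM]. Our rigidity argument depends on the computation of the endomorphisms of $E_2$ in [Ho], [HKK]. Section 5 parallels the relation between the centre and the automorphisms of an algebra in [Lu, §5.3.2].

### 1.6. Organisation of the paper

Section 2 introduces the twisted tensor product and the operad $c(B)$. Theorems 1.3 and 1.4 are proved in Section 3, Theorem 1.1 in Section 4, and Theorem 1.2 in Section 5. Appendix A proves two geometric propositions. Appendix B states the results on $E_2$-operads which we quote.

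## 2. The twisted tensor product and the operad $c(B)$

Here we define the twisted tensor product, compare it with the cartesian product, and construct $c(B)$. We then give a cubical model for the totalization.

### 2.1. Conventions

Spaces are compactly generated. An operad has one colour, may have nullary operations, and is non-symmetric unless stated otherwise. We pass between spaces and simplicial sets by the singular complex and the realization, both of which preserve finite products.

Let $\mathbf{Op}$ be the localization of operads at the aritywise weak equivalences. Simplicial operads form a left proper model category [Mu], [BB2]. Hence, for every operad $C$, the localization of simplicial operads under $C$ is the slice $\mathbf{Op}_{C/}$. In particular $\mathbf{MOp}=\mathbf{Op}_{\mathrm{Ass}/}$.

In these $\infty$-categories, and in those of algebras over an operad, limits and sifted colimits are computed on underlying spaces. The $\infty$-categories of algebras are generated under sifted colimits by the free algebras on finite sets. See [PS] and [Lu, §3.2].

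Put $I=[-1,1]$, and let $\mathcal A$ be the operad of little intervals. A point $x\in\mathcal A(k)$ consists of increasing affine maps $x_1,\dots,x_k\colon I\to I$ whose images have disjoint interiors and go from left to right. Each $\mathcal A(k)$ is convex. So restriction along $\mathcal A\to\mathrm{Ass}$ identifies $\mathbf{MOp}$ with $\mathbf{Op}_{\mathcal A/}$, and we regard operads under $\mathcal A$ as objects of $\mathbf{MOp}$.

An object $O$ of $\mathbf{MOp}$ is *constant* if all its cosimplicial operators are equivalences. It is enough to check this for the codegeneracies, which insert the point of $\mathcal A(0)$. Since $\Delta$ has contractible nerve, $\mathrm{Tot}\,O\to O(0)$ is an equivalence for constant $O$.

### 2.2. The twisted tensor product

#### 2.2.1. The construction

We consider $\mathcal A$-bimodules for the composition product
$$(X\circ Y)(m)=\coprod_{m_1+\dots+m_k=m}X(k)\times Y(m_1)\times\dots\times Y(m_k).$$
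The bimodules concentrated in arity $0$ are the $\mathcal A$-algebras.

**Definition 2.1.** The *twisted tensor product* of two $\mathcal A$-bimodules is $X\widetilde\otimes Y=X\circ_{\mathcal A}Y$.

Its points are symbols $\varepsilon(u;y_1,\dots,y_k)$ with $u\in X(k)$ and $y_i\in Y$. An operation of $\mathcal A$ may be moved from an input of $u$ to the outputs of the $y_i$. The product $\circ$ preserves reflexive coequalizers in each variable. Therefore $\widetilde\otimes$ is a monoidal structure with unit $\mathcal A$, and its monoids are the operads under $\mathcal A$.

#### 2.2.2. The adjunction

For $\mathcal A$-algebras $A,E$ in a topological monoidal category $\mathcal M$, put
$$\mathrm{Coh}(A,E)(k)=\mathcal M(A^{\otimes k},E).$$
This is a bimodule, and $\mathrm{Coh}(A,A)$ is an operad under $\mathcal A$.

Take $\mathcal M$ to be spaces. A family of maps $X(k)\times A^k\to E$ descends to $X\widetilde\otimes A$ exactly when $X\to \mathrm{Coh}(A,E)$ is right equivariant. It is then a map of algebras exactly when $X\to\mathrm{Coh}(A,E)$ is left equivariant. Thus
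$$\mathrm{Hom}_{\mathcal A\text{-alg}}(X\widetilde\otimes A,E)\cong\mathrm{Hom}_{\mathcal A\text{-bimod}}(X,\mathrm{Coh}(A,E)).\tag{2.1}$$

**Remark 2.2.** Replace spaces by complexes and $\mathcal A$ by $\mathrm{Ass}$. The normalized totalization of a bimodule under $\mathrm{Ass}$ is a dg algebra, and this functor has a left adjoint $F$. Comparing (2.1) with (1.1) shows that Shoikhet's product of two dg algebras $C,D$ is $F(C)\circ_{\mathrm{Ass}}D$.

#### 2.2.3. Comparison with the cartesian product

For an $\mathcal A$-algebra $M$ and a bimodule $Y$, make $M\times Y$ a bimodule. The left action is diagonal, and the right action is on $Y$. Put $c(M)=M\times\mathcal A$.

**Proposition 2.3.** *The map*
$$p\colon c(M)\widetilde\otimes Y\to M\times Y,\qquad \varepsilon((m,x);y_1,\dots,y_k)\mapsto(m,x(y_1,\dots,y_k)),$$
*is an isomorphism of bimodules. It makes $c$ a strong monoidal functor from $(\mathcal A\text{-algebras},\times)$ to $(\mathcal A\text{-bimodules},\widetilde\otimes)$.*

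*Proof.* Equivariance follows from associativity of the actions on $Y$. The inverse is $(m,y)\mapsto\varepsilon((m,\mathrm{id});y)$. Taking $Y=c(N)$ gives $c(M)\widetilde\otimes c(N)\cong c(M\times N)$, and $c(*)=\mathcal A$. The formula for the inverse shows that these isomorphisms are associative and unital. ∎

### 2.3. The operad $c(B)$

A *Dunn monoid* is a topological monoid $B$ with an $\mathcal A$-action in which every $x\in\mathcal A(k)$ acts by a homomorphism $B^k\to B$. Dunn monoids are the algebras over the symmetric operad $\mathcal C'$ of overlapping intervals, and so they are $E_2$-spaces; see B.1.

By Proposition 2.3, $c(B)$ is an operad under $\mathcal A$. Its composition is
$$(b,x)\big((b_1,y_1),\dots,(b_k,y_k)\big)=\big(b\cdot x(b_1,\dots,b_k),\ x(y_1,\dots,y_k)\big).\tag{2.2}$$
Inserting the point of $\mathcal A(0)$ does not change the coordinate in $B$. Hence $c(B)$ is constant, and we have a natural equivalence of spaces
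$$\mathrm{Tot}\,c(B)\xrightarrow{\ \sim\ }c(B)(0)=B.\tag{2.3}$$

An *action* of $B$ on an $\mathcal A$-algebra $A$ in $\mathcal M$ is a continuous homomorphism $\rho\colon B\to\mathcal M(A,A)$ such that
$$x_A\circ(\rho(b_1)\otimes\dots\otimes\rho(b_k))=\rho(x(b_1,\dots,b_k))\circ x_A.\tag{2.4}$$
The next statement is the form of (2.1) which we shall use. It requires no colimits in $\mathcal M$.

**Proposition 2.4.** *Actions of $B$ on $A$ correspond bijectively to morphisms $c(B)\to\mathrm{Coh}(A,A)$ of operads under $\mathcal A$.*

*Proof.* As a right module, $c(B)$ is free on $B$ placed in arity $1$. So a map of right modules has the form $(b,x)\mapsto\rho(b)\circ x_A$. It is left equivariant exactly when (2.4) holds. By (2.2), it then preserves compositions and the unit exactly when $\rho$ does. ∎

### 2.4. A cubical model for the totalization

Choose disjoint closed intervals $J_0<J_1<\cdots$ in $(-1,1)$. Let $\mathcal P$ be the poset of non-empty finite subsets $S\subset\mathbb N$. Write $J_S=\bigcup_{i\in S}J_i$, and let $H_S$ be its convex hull. We call the $|S|-1$ components of $H_S\setminus J_S$ the *pieces* of $S$. After affine rescaling, a family of disjoint subintervals of an interval defines a point of $\mathcal A$, which we call their *inclusion*.

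For an operad $O$ under $\mathcal A$, put $O_S=O(|S|-1)$. If $S\subset S'$, every piece of $S'$ lies in a piece of $S$ or outside $H_S$. Define $O_S\to O_{S'}$ in two steps:

1. Into the $i$-th input, substitute the inclusion of those pieces of $S'$ which lie in the $i$-th piece of $S$.
2. Take the inclusion in $H_{S'}$ of $H_S$ together with the pieces of $S'$ outside it. Substitute the result of the first step into the input $H_S$.

Inclusions compose to inclusions, so $O_\bullet$ is a functor on $\mathcal P$.

**Lemma 2.5.** *There is a natural equivalence $\mathrm{Tot}\,O\simeq\operatorname{holim}_{\mathcal P}O_\bullet$, compatible with the projections to $O(0)=O_{\{0\}}$.*

*Proof.* The right side preserves weak equivalences, so by Section 2.1 it suffices to treat multiplicative operads. For these, $O_\bullet$ is the restriction of the cosimplicial space along the functor $\mathcal P\to\Delta$ which regards $S$ as an ordinal. The functor from non-empty subsets of $\{0,\dots,r\}$ to $\Delta_{\le r}$ is homotopy initial [Si1], [Lu, Lemma 1.2.4.17]. Pass to the limit over $r$. ∎

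Let $B$ be a Dunn monoid. Put $B_S=B$, and let $S\subset S'$ act by the inclusion $H_S\subset H_{S'}$, a point of $\mathcal A(1)$. This is a diagram of monoids. The inclusions $H_S\subset I$ map it to the constant diagram $B$, by weak equivalences since $\mathcal A(1)$ is connected. As $\mathcal P$ has contractible nerve, $\operatorname{holim}B_\bullet\simeq B$ as monoids.

Now let $O$ be an operad under $c(B)$. Then $B_S$ acts on $O_S$ by composition on the left, and (2.2) shows that the action is natural in $S$. The inclusions $x_S$ of the pieces of $S$ in $H_S$ form a point of $\lim O_\bullet$. So $b\mapsto b\,x_S$ is an equivariant map $B_\bullet\to O_\bullet$.

**Lemma 2.6.** *The map $B\simeq\mathrm{Tot}\,c(B)\to\mathrm{Tot}\,O$ is homotopic to the homotopy limit of $B_\bullet\to O_\bullet$.*

*Proof.* By naturality we may take $O=c(B)$. The projection to $S=\{0\}$ is then an equivalence, and $B_{\{0\}}\to c(B)_{\{0\}}$ is the identity of $B$. ∎

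## 3. Uniqueness of the $E_2$-structure

Here we show that (2.3) is an equivalence of $E_2$-spaces. We do not compare formulas. Instead, we show that each side has only one natural $E_2$-structure, up to reflection.

### 3.1. $E_2$-structures on a functor

For a functor $\Phi\colon\mathcal X\to\mathcal S$ of $\infty$-categories, the spaces $\mathrm{Nat}(\Phi^k,\Phi)$ form a symmetric operad $\mathrm{End}(\Phi)$. A lift of $\Phi$ to $E_2$-spaces is an $E_2$-algebra structure on the object $\Phi$ of the cartesian monoidal $\infty$-category $\mathrm{Fun}(\mathcal X,\mathcal S)$. The space of lifts is therefore
$$\mathrm{Str}(\Phi)=\mathrm{Map}(E_2,\mathrm{End}(\Phi)),$$
taken in one-coloured symmetric operads. The group $\mathrm O(2)$ acts on it through $E_2$.

**Definition 3.1.** An action of a symmetric operad $Q$ on $\Phi$ is *full* if there are decompositions $\mathrm{Nat}(\Phi^k,\Phi)=\coprod_{m\in\mathbb N^k}N(m)$ such that:

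1. the identity lies in $N(1)$;
2. substituting a nullary operation into the $i$-th input deletes the $i$-th entry of $m$;
3. the action gives equivalences $Q(k)\to N(1,\dots,1)$.

**Proposition 3.2.** *If an operad $Q\simeq E_2$ acts fully on $\Phi$, then $\mathrm{Str}(\Phi)$ is an $\mathrm O(2)$-torsor.*

*Proof.* The morphism $Q\to\mathrm{End}(\Phi)$ is an inclusion of components in each arity. Limits of operads are computed aritywise, so it is a monomorphism. For the same reason, a morphism factors through it as soon as it does so in each arity.

Let $f\colon E_2\to\mathrm{End}(\Phi)$ be a morphism, and let $u\in E_2(k)$ with $f(u)\in N(m)$. Substitute the point of $E_2(0)$ into all inputs of $u$ except the $i$-th. The result lies in the connected space $E_2(1)$, so its image is homotopic to the identity. By (1) and (2), $m_i=1$. Thus every $f$ factors through $Q$, and $\mathrm{Str}(\Phi)\simeq\mathrm{Map}(E_2,Q)$. Now apply Theorem B.2. ∎

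Let $U$ be the forgetful functor on the localization of Dunn monoids at the weak equivalences.

**Proposition 3.3.** *The action of $\mathcal C'$ on $U$ is full. So is the action of the McClure–Smith operad $\mathrm{MS}$ on $\mathrm{Tot}$.*

*Proof.* Dunn monoids and multiplicative operads carry transferred model structures [BM], and $U$ and $\mathrm{Tot}$ are right Quillen functors to spaces. Write $\underline k=\{1,\dots,k\}$. The functors $U^k$ and $\mathrm{Tot}^k$ are corepresented by the values of the left adjoints on $\underline k$. In the notation of B.2, these are
$$F_k=\coprod_{j\ge0}\mathcal C'(j)\times_{\Sigma_j}\underline k^{\,j},\qquad R_k=\coprod_{j\ge0}\Xi_j\times_{\Sigma_j}\underline k^{\,j}.\tag{3.1}$$
By the Yoneda lemma, the spaces of natural operations are $UF_k$ and $\mathrm{Tot}\,R_k$.

Grade $F_k$ and $R_k$ by the number of occurrences of each element of $\underline k$. The functor $\mathrm{Tot}$ preserves coproducts of cosimplicial spaces, since $\Delta$ is connected. So the gradings give the required decompositions, and (1) holds.

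Substitution of a nullary operation is induced by the morphism which sends the $i$-th generator to degree zero and keeps the others. This gives (2). The parts of degree $(1,\dots,1)$ are $\mathcal C'(k)$ and $\mathrm{Tot}\,\Xi_k=\mathrm{MS}(k)$. They act by the given operations, which is (3). ∎

Theorem 1.3 follows from Propositions 3.2 and 3.3.

### 3.2. The $E_2$-spaces $\mathrm{Tot}\,c(B)$ and $B$ are equivalent

By (2.3), composition with $c$ gives a map $\mathrm{Str}(\mathrm{Tot})\to\mathrm{Str}(U)$. It is an equivariant map of $\mathrm O(2)$-torsors, hence an equivalence. So exactly one of the two homotopy classes of identifications $E_2\simeq\mathrm{MS}$ gives a structure which is carried to the given structure on Dunn monoids. We use this identification from now on. We have proved:

**Theorem 3.4.** *The equivalence (2.3) lifts to an equivalence of $E_2$-spaces, natural in the Dunn monoid $B$.* ∎

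Together with Proposition 2.4 this gives:

**Corollary 3.5.** *An action of a Dunn monoid $B$ on an $\mathcal A$-algebra $A$ induces a morphism of $E_2$-spaces $B\to\mathrm{Tot}\,\mathrm{Coh}(A,A)$.* ∎

### 3.3. The functor $\mathrm{Tot}$ is right adjoint to $c$

*Proof of Theorem 1.4.* Constant objects of $\mathbf{MOp}$ are closed under sifted colimits. On them, $\mathrm{Tot}$ is evaluation in arity $0$, so it preserves sifted colimits and reflects equivalences. Let $\mathcal K$ be the full subcategory of constant $X$ such that
$$\mathrm{Map}_{\mathbf{MOp}}(X,O)\to\mathrm{Map}_{E_2}(\mathrm{Tot}\,X,\mathrm{Tot}\,O)\tag{3.2}$$
is an equivalence for every $O$. It is closed under sifted colimits.

By Theorem B.1, the object $R_k$ is constant. Consider the morphism from the free $E_2$-space on $\underline k$ to $\mathrm{Tot}\,R_k$. Its composite with the equivalence $\mathrm{Tot}\,R_k\to R_k(0)$ is
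$$\coprod_j\mathrm{MS}(j)\times_{h\Sigma_j}\underline k^{\,j}\longrightarrow\coprod_j\Xi_j^0\times_{\Sigma_j}\underline k^{\,j}.$$
This is an equivalence, because $\mathrm{MS}(j)\to\Xi_j^0$ is one and $\Sigma_j$ acts freely on $\Xi^0_j$. Thus both sides of (3.2) are $(\mathrm{Tot}\,O)^k$ for $X=R_k$, and $R_k\in\mathcal K$.

The functor $\mathrm{Tot}$ is fully faithful on $\mathcal K$. Its essential image is closed under sifted colimits and contains the free $E_2$-spaces on finite sets. So it contains all $E_2$-spaces. By (3.2), the inverse of $\mathrm{Tot}|_{\mathcal K}$ is a fully faithful left adjoint of $\mathrm{Tot}$.

For constant $X$, the counit at $X$ is a map of constant objects which is inverted by $\mathrm{Tot}$. It is therefore an equivalence. Apply this to $X=c(B)$ and use Theorem 3.4. ∎

## 4. Long knots

Here we apply Corollary 3.5 to the action of knots on a tube.

### 4.1. The tube operad

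Let $\mathcal M$ be the category of finite disjoint unions of open subsets of $\mathbb R^n$ and orientation-preserving smooth embeddings, with the weak $C^\infty$ topology. Let $\mathcal M^f$ have the same objects and *formal immersions* as morphisms. A formal immersion $X\to Y$ is a continuous map $(g,\phi)\colon X\to Y\times GL_n^+$, and composition is given by the chain rule. Both categories are monoidal under disjoint union, and the derivative is a monoidal functor $\mathcal M\to\mathcal M^f$.

The tube $T=(-1,1)\times\operatorname{int}D^{n-1}$ is an $\mathcal A$-algebra in both categories, with $x$ acting by the maps $x_i\times\mathrm{id}$. Let $\mathcal T\to\mathcal T^f$ be the two operads $\mathrm{Coh}(T,T)$.

The space $EC_n$ is a Dunn monoid. Its product is composition, and
$$x(f_1,\dots,f_k)=\prod_i\,(x_i\times\mathrm{id})\,f_i\,(x_i\times\mathrm{id})^{-1},$$
where each $x_i$ is extended affinely to $\mathbb R$. The resulting action of the little squares is Budney's [Bu1], [Bu2].

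The same formulas define a Dunn monoid $EC_n^f$. It consists of the formal immersions of $\mathbb R\times\operatorname{int}D^{n-1}$ into itself which preserve $T$ and are the identity outside $T$. The homotopy fibre $\overline{EC}_n$ of $EC_n\to EC_n^f$ is again a Dunn monoid.

An element of $EC_n$ is injective and is the identity outside $(-1,1)\times D^{n-1}$, so it preserves $T$. Restriction to $T$ satisfies (2.4), since
$$x(f_1,\dots,f_k)\circ(x_i\times\mathrm{id})=(x_i\times\mathrm{id})\circ f_i\quad\text{on }T.$$
The same holds for $EC_n^f$. Proposition 2.4 and Theorem 3.4 now give a commutative square of $E_2$-spaces
$$\begin{array}{ccc}EC_n&\longrightarrow&\mathrm{Tot}\,\mathcal T\\ \downarrow&&\downarrow\\ EC_n^f&\longrightarrow&\mathrm{Tot}\,\mathcal T^f.\end{array}\tag{4.1}$$

The next two propositions do not involve $E_2$-structures. They are proved in Appendix A.

**Proposition 4.1.** *In $\mathbf{MOp}$, the operad $\mathcal T$ is equivalent to $fK_n$, and the fibre of $\mathcal T\to\mathcal T^f$ is equivalent to $K_n$.*

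**Proposition 4.2.** *The horizontal maps in (4.1) are compatibly equivalent to the Goodwillie–Weiss evaluation maps for framed long knots and for formal immersions. The lower one is an equivalence. The upper one is an equivalence for $n\ge4$.*

### 4.2. The evaluation map is a map of $E_2$-spaces

*Proof of Theorem 1.1.* The upper row of (4.1) is the first morphism. The functor $\mathrm{Tot}$ preserves limits, so the map of vertical fibres is a morphism of $E_2$-spaces $\overline{EC}_n\to\mathrm{Tot}\,K_n$. The remaining assertions follow from Proposition 4.2. ∎

**Remark 4.3.** Conjugation by $(t,v)\mapsto(-t,v)$ identifies $EC_n$ and $\overline{EC}_n$ with their mirror images as $E_2$-spaces. So, for $n\ge4$, the existence of the equivalences in Theorem 1.1 does not depend on the orientation fixed in Section 3.2.

## 5. The double delooping

Here we deduce Theorem 1.2 from Theorem 1.4. The main step computes the operad obtained from $c(\Omega G)$ by killing its nullary operations.

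### 5.1. Operads generated by nullary operations

Let $B$ be a Dunn monoid whose underlying monoid is a group. The functor $X\mapsto X(0)$, from simplicial operads under $c(B)$ to $c(B)$-algebras, is right Quillen. Let $\mathrm{Env}$ be its derived left adjoint.

For an operad $X$ under $c(B)$, the group $B$ acts on each $X(k)$ by composition on the left. Let $z\in\mathcal A(2k+1)$ be the subdivision of $I$ into equal parts. Define
$$\mu\colon X(0)^{k+1}\to X(k),\qquad \mu(a_0,\dots,a_k)=z(a_0,\mathrm{id},a_1,\dots,\mathrm{id},a_k).$$
By (2.2), this map is equivariant along the homomorphism
$$\nu\colon B^{k+1}\to B,\qquad\nu(b_0,\dots,b_k)=z(b_0,1,b_1,\dots,1,b_k).$$
It therefore induces a natural map of homotopy orbits
$$\bar\mu_k\colon (X(0)_{hB})^{k+1}\to X(k)_{hB}.$$

**Lemma 5.1.** *If all $\bar\mu_k$ are equivalences, then so is the counit $\mathrm{Env}(X(0))\to X$.*

*Proof.* We first show that, for every $c(B)$-algebra $N$, the unit $N\to\mathrm{Env}(N)(0)$ and the maps $\bar\mu_k$ for $\mathrm{Env}(N)$ are equivalences. All the functors involved preserve sifted colimits. So we may assume that $N$ is free on a finite set $V$.

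Then $\mathrm{Env}(N)$ is obtained from $c(B)$ by freely adjoining $V$ in arity $0$:
$$\mathrm{Env}(N)(k)=\coprod_{(w_0,\dots,w_k)}B\times\mathcal A\big(k+|w_0|+\dots+|w_k|\big),$$
where the $w_i$ are words in $V$. In arity $0$ this is $N$. In arity $k$, the space of homotopy orbits is equivalent to the set of $(k+1)$-tuples of words, and $\bar\mu_k$ is the identity of that set. This proves the claim.

It follows that the counit is an equivalence in arity $0$. By naturality of $\bar\mu_k$, it is an equivalence on homotopy orbits in every arity. Since $B$ is a group, it is an equivalence. ∎

For a topological monoid $G$, let $G^\bullet$ be the multiplicative operad with components $G^k$ and composition $(g_i)((g_{ij}))=(g_ig_{ij})$.

Now let $G$ be a path-connected topological group. Let $\Omega G$ be the group of maps $(I,\partial I)\to(G,1)$ under pointwise multiplication. With the usual action of $\mathcal A$, it is a Dunn monoid.

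**Proposition 5.2.** *If $O(0)$ is weakly contractible, there is an equivalence*
$$\mathrm{Map}_{\mathbf{MOp}}(G^\bullet,O)\simeq\mathrm{Map}_{E_2}(\Omega G,\mathrm{Tot}\,O),$$
*natural in $G$.*

*Proof.* Put $B=\Omega G$ and $Q(k)=\mathcal A(k)\times\mathrm{Map}(I,G)^k$. Regard a point $(x;\phi_1,\dots,\phi_k)$ as the $k$ maps
$$I\times G\to I\times G,\qquad (t,g)\mapsto(x_i(t),\phi_i(t)g).$$
Composition of such maps makes $Q$ an operad under $\mathcal A$. Taking the $\phi_i$ constant gives weak equivalences $Q\leftarrow\mathcal A\times G^\bullet\to G^\bullet$. The action of $B$ on $I\times G$ by gauge transformations gives a morphism
$$c(B)\to Q,\qquad(b,x)\mapsto(x;\,b\circ x_1,\dots,b\circ x_k).$$

We check the hypothesis of Lemma 5.1 for $Q$. The space $Q(0)$ is a point. Let $Z\subset I$ be the union of the $k$ intervals of $z$ into which $\mu$ substitutes the identity. The fibre of $Q(k)\to\mathcal A(k)$ over this configuration is $\mathrm{Map}(Z,G)$, and its inclusion in $Q(k)$ is a $B$-equivariant weak equivalence.

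The group $B$ acts on this fibre through the restriction homomorphism $B\to\mathrm{Map}(Z,G)$. This homomorphism is a fibration, and it is surjective because $G$ is connected. Its kernel is identified with $B^{k+1}$ by $\nu$. Hence $Q(k)_{hB}$ is the classifying space of $B^{k+1}$, and $\bar\mu_k$ is an equivalence.

Thus $Q\simeq\mathrm{Env}(*)$. Every fibre of
$$\mathrm{Map}_{\mathbf{MOp}}(Q,O)\to\mathrm{Map}_{\mathbf{MOp}}(c(B),O)$$
is therefore a space of maps of $c(B)$-algebras $*\to O(0)$. It is contractible, since $O(0)$ is terminal. Theorem 1.4 completes the proof. ∎

### 5.2. Operads with contractible unary part

**Lemma 5.3.** *If $O(1)$ is weakly contractible, there is an equivalence*
$$\mathrm{Map}_{\mathbf{MOp}}(G^\bullet,O)\simeq\mathrm{Map}_*(BG,\mathrm{Map}(\mathrm{Ass},O)),$$
*natural in $G$.*

*Proof.* We regard a non-symmetric operad as an $\infty$-operad over $\mathrm{Ass}$ with a chosen colour; see [CHH] for the comparison of models. Morphisms in $\mathbf{MOp}$ are then morphisms of $\infty$-operads under and over $\mathrm{Ass}$.

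The operad $G^\bullet$ is the product of $\mathrm{Ass}$ with the cocartesian $\infty$-operad $(BG)^\sqcup$. By [Lu, Th. 2.4.3.18], its algebras in any $\infty$-operad are the functors from $BG$ to the associative algebras there. Apply this to $O$ and to $\mathrm{Ass}$, and take fibres. We get
$$\mathrm{Map}_{/\mathrm{Ass}}(G^\bullet,O)\simeq\mathrm{Map}(BG,\mathrm{Map}_{/\mathrm{Ass}}(\mathrm{Ass},O)).$$
Restriction along $\mathrm{Ass}\to G^\bullet$ corresponds to evaluation at the base point, so morphisms under $\mathrm{Ass}$ correspond to pointed maps. Finally, the space of colours of $O$ is contractible because $O(1)$ is. Hence $\mathrm{Map}_{/\mathrm{Ass}}(\mathrm{Ass},O)$ is the mapping space in $\mathbf{Op}$. ∎

**Lemma 5.4.** *If $O(1)$ is weakly contractible, then $\pi_0\mathrm{Tot}\,O$ is a group.*

*Proof.* Let $B$ be the free Dunn monoid on the set $\pi_0\mathrm{Tot}\,O$. By B.1 it is also a free $E_2$-space. Theorem 1.4 gives a morphism $c(B)\to O$ for which the homomorphism $\pi_0B\to\pi_0\mathrm{Tot}\,O$ is onto. By Section 2.1 we may assume that this morphism is strict.

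The monoid $B_S$ acts on $O_S$ through the connected monoid $O(1)$. So the map $(b,y)\mapsto(b,by)$ is a weak equivalence of the diagram $B_\bullet\times O_\bullet$ with itself. Passing to homotopy limits, we see that $\pi_0B$ acts on $\pi_0\mathrm{Tot}\,O$ by bijections.

By Lemma 2.6, the surjective homomorphism $\pi_0B\to\pi_0\mathrm{Tot}\,O$ is equivariant. Hence multiplication by any element of $\pi_0\mathrm{Tot}\,O$ is a bijection. ∎

### 5.3. The mapping space deloops the McClure–Smith action

*Proof of Theorem 1.2.* Under Dunn additivity [Lu, Th. 5.1.2.2], the $E_2$-space $\Omega^2BG$ is obtained by applying $\Omega$ to the $E_1$-group $\Omega BG\simeq G$. By B.1, it is thus naturally equivalent to the Dunn monoid $\Omega G$. By the recognition principle [Lu, §5.2.6], the functor $G\mapsto\Omega G$ is an equivalence from connected groups to grouplike $E_2$-spaces.

Put $Y=\mathrm{Map}(\mathrm{Ass},O)$. Proposition 5.2, Lemma 5.3 and the recognition principle give equivalences
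$$\mathrm{Map}_{E_2}(\Omega G,\mathrm{Tot}\,O)\simeq\mathrm{Map}_*(BG,Y)\simeq\mathrm{Map}_{E_2}(\Omega G,\Omega^2Y),$$
natural in $G$. Both $\mathrm{Tot}\,O$ and $\Omega^2Y$ are grouplike, the former by Lemma 5.4. The Yoneda lemma shows that they are equivalent. ∎

## Appendix A. Proofs of Proposition 4.1 and Proposition 4.2

*Proof of Proposition 4.1.* Let $W\subset T$ be the open unit ball, and let $D_n\subset fD_n$ be the operads of little balls and framed little balls in $W$. The standard zigzag from $D_n$ to $K_n$ passes through the Boardman–Vogt construction and the Fulton–MacPherson operad. It is $SO(n)$-equivariant and compatible with the inclusion of the first axis [Sa], [Si2]. So $D_n\simeq K_n$ and $fD_n\simeq fK_n$ in $\mathbf{MOp}$.

For $s\in[0,1]$, let a little interval $t\mapsto\lambda t+a$ act on $T$ by $(t,v)\mapsto(\lambda t+a,\lambda^sv)$. This is a path of operad morphisms $j_s\colon\mathcal A\to\mathcal T$, and $j_0$ is the given one. Let $\mathcal T'\subset\mathcal T$ consist of the embeddings which take every copy of $W$ into $W$. It contains the image of $j_1$. We obtain a zigzag of operads under $\mathcal A$:
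$$(\mathcal T,j_0)\leftarrow(\mathcal T^{[0,1]},j)\to(\mathcal T,j_1)\leftarrow\mathcal T'\to\mathrm{Coh}(W,W)\leftarrow fD_n.\tag{A.1}$$

The first two arrows are homotopy equivalences in each arity. For each of the last four operads, the values and derivatives at the centres give a weak equivalence from its $k$-th space to $\mathrm{Conf}_k(\mathbb R^n)\times(GL_n^+)^k$. Indeed, a compact family of embeddings can be precomposed with dilations towards the centres. When the dilation factor is small, the linear homotopy to the affine parts passes through embeddings. Both deformations preserve $\mathcal T'$. So (A.1) consists of weak equivalences.

The same construction applies to formal immersions, with the operad $fD_n(1)^\bullet$ of possibly overlapping framed balls as the last term. By convexity, all its spaces in arity $k$ are compatibly equivalent to $(GL_n^+)^k$. The derivative maps (A.1) to this second zigzag. Taking rotation parts gives a further weak equivalence $fD_n(1)^\bullet\to SO(n)^\bullet$.

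Thus $\mathcal T\to\mathcal T^f$ is equivalent to $fD_n\to SO(n)^\bullet$. The latter is an aritywise fibration with fibre $D_n$. ∎

*Proof of Proposition 4.2.* For a finite set $S\subset\mathbb N$, possibly empty, let $\mathrm{Kn}(S)$ be the space of *framed punctured knots*. A point is an embedding $\gamma\colon I\setminus J_S\to I\times\mathbb R^{n-1}$, together with a map $I\setminus J_S\to GL_n^+$ whose first column is $\gamma'$. Both are required to be standard at $\partial I$. We use three known facts.

- Restriction to the axis is a weak equivalence $EC_n\to\mathrm{Kn}(\varnothing)$ [Bu1].
- For $S\ne\varnothing$, evaluation at the midpoints of the pieces is a weak equivalence from $\mathrm{Kn}(S)$ to $\mathrm{Conf}_{|S|-1}(\mathbb R^n)\times(GL_n^+)^{|S|-1}$ [Si1], [BCKS].
- The map $\mathrm{Kn}(\varnothing)\to\operatorname{holim}_{\mathcal P}\mathrm{Kn}$ is the Goodwillie–Weiss evaluation map. Its unframed version is a weak equivalence for $n\ge4$ [GW], [GK], [Si1].

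Put $B=EC_n$. After rescaling, $B_S$ is the monoid of elements supported in $H_S\times D^{n-1}$. Likewise, $\mathcal T_S$ is the space of embeddings of the tubes over the pieces of $S$ into the tube over $H_S$. Extend such an embedding by the identity over $I\setminus H_S$, and restrict it and its derivative to the axis. This defines a natural map $\mathcal T_S\to\mathrm{Kn}(S)$. It is a weak equivalence, because both sides map compatibly by weak equivalences to framed configurations.

We obtain a commutative square of diagrams on $\mathcal P$,
$$\begin{array}{ccc}B_S&\longrightarrow&\mathcal T_S\\ \downarrow&&\downarrow\\ \mathrm{Kn}(\varnothing)&\longrightarrow&\mathrm{Kn}(S),\end{array}$$
whose vertical maps are weak equivalences. By Lemma 2.6, its homotopy limit identifies the upper row of (4.1) with the evaluation map.

For formal immersions, replace $\mathrm{Kn}(S)$ by $\mathrm{Map}_\partial(I\setminus J_S,GL_n^+)$. The vertical maps are weak equivalences by convexity, and the two squares are compatible. The sets $I\setminus J_i$ form an open cover of $I$ whose finite intersections are the sets $I\setminus J_S$. Hence, for any pointed space $Y$, the map
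$$\mathrm{Map}_\partial(I,Y)\to\operatorname{holim}_{\mathcal P}\mathrm{Map}_\partial(I\setminus J_S,Y)\tag{A.2}$$
is a weak equivalence. This proves the assertion about the lower row.

Finally, $\mathrm{Kn}(S)$ is the pullback of the space of unframed punctured knots along the fibration
$$\mathrm{Map}_\partial(I\setminus J_S,GL_n^+)\to\mathrm{Map}_\partial(I\setminus J_S,\mathbb R^n\setminus0).$$
So (A.2) and unframed convergence give framed convergence for $n\ge4$. The same pullback, for $S=\varnothing$, identifies $\overline{EC}_n$ with the space of long knots modulo immersions. ∎

## Appendix B. Models of $E_2$

### B.1. Overlapping intervals

A point of $\mathcal C'(k)$ consists of $k$ little intervals, not necessarily disjoint, and a total order on them. Two orders are identified if they agree on every pair of intervals whose interiors meet.

An algebra over $\mathcal C'$ is a monoid on which $\mathcal A(1)$ acts by endomorphisms, so that $x(b)$ and $y(b')$ commute whenever $x$ and $y$ have disjoint interiors. This is the same as a Dunn monoid, by the formula $x(b_1,\dots,b_k)=x_1(b_1)\cdots x_k(b_k)$.

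Projecting little squares to the first axis and ordering them by height gives a weak equivalence of symmetric operads $\mathcal C_2\to\mathcal C'$ [Bu2]; see also [BFV]. On a grid of squares, the first direction acts through $\mathcal A$ and the second through the monoid product. So the $E_2$-structure of a Dunn monoid is the one given by Dunn additivity.

The group $\Sigma_k$ acts freely on the Hausdorff space $\mathcal C'(k)$. Therefore the free Dunn monoid on a set is also the free $E_2$-space on it.

### B.2. The McClure–Smith operad

Multiplicative operads are the algebras over an $\mathbb N$-coloured symmetric operad $L$ in sets [BB1]. Its operations are planar trees with numbered vertices, so the symmetric groups act freely. Its category of unary operations is $\Delta$.

Let $\widetilde\Delta^m$ be the classifying space of $\Delta/[m]$. The cosimplicial space $\widetilde\Delta$ is projectively cofibrant, and $\mathrm{Tot}=\mathrm{Hom}_\Delta(\widetilde\Delta,-)$. Put
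$$\Xi_j^m=L(-,\dots,-;m)\otimes_{\Delta^j}(\widetilde\Delta\times\dots\times\widetilde\Delta),\qquad \mathrm{MS}(j)=\mathrm{Tot}\,\Xi_j.$$
The space $\Xi_j^m$ is the classifying space of the category of elements of $L(-,\dots,-;m)$, so $\Sigma_j$ acts freely on it.

The free multiplicative operad on the cosimplicial space $\widetilde\Delta\times\underline k$ is the object $R_k$ of (3.1). A $j$-tuple of points of $\mathrm{Tot}\,O$ defines a cosimplicial map $\Xi_j\to O$. Applying $\mathrm{Tot}$ to it gives the action of $\mathrm{MS}(j)$.

**Theorem B.1** ([MS2, §§9–15]; see also [BB1]). *All cosimplicial operators of $\Xi_j$ are weak equivalences. The symmetric operad $\mathrm{MS}$ is weakly equivalent to $\mathcal C_2$.*

### B.3. Endomorphisms of $E_2$

**Theorem B.2** ([Ho], [HKK]). *Every derived endomorphism of $E_2$ is an equivalence, and $\mathrm O(2)\to\mathrm{Map}(E_2,E_2)$ is a weak equivalence.*
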